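\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[english]{babel}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Ss}{{\mathcal S}}

\title{A first--passage proof of the upper bound in Mott law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Mott variable--range random walk on a stationary simple point process in $\RR^d$ with independent energy marks. Faggionato and Mathieu \cite{FM} proved that at low temperature its diffusion matrix is bounded from above by the stretched exponential predicted by Mott. We give a short, self--contained proof of their theorem. The test function is a supremum over paths, and one only has to know that it is almost surely finite. This follows by summing a geometric series. No result of percolation theory is used.
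\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical motivations}
In a strongly disordered solid the electron states near the Fermi level are localized around impurities, and current flows because phonons make the electrons hop between them. A hop is unlikely if it is long, or if it involves energies far from the Fermi level, which we place at $0$. Suppose that a fraction of order $E^{\alpha+1}$ of the impurities has energy in $[-E,E]$. At inverse temperature $\beta$, a hop with rate at least $e^{-L}$ has length $O(L)$ and ends at an energy $O(L/\beta)$. An electron therefore has about $L^d(L/\beta)^{\alpha+1}$ such hops at its disposal, and this number reaches order one when $L$ is comparable to
\begin{equation}\label{ell}
\ell(\beta):=\beta^{\frac{\alpha+1}{\alpha+1+d}}\,.
\end{equation}
Mott law asserts that, for $d\geq2$, the conductivity behaves as $\exp\{-c\,\ell(\beta)\}$ when $\beta\uparrow\infty$ (see \cite{AHL}, \cite{SE}).

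In the mean field approximation the role of the conductivity is played by the diffusion matrix of a single random walk. A lower bound of the predicted form is due to Faggionato, Schulz--Baldes and Spehner \cite{FSS}, and the corresponding upper bound to Faggionato and Mathieu \cite{FM}. For Poisson point processes and suitable energy distributions, the exact constant $c$ was later identified in \cite{F}. The aim of this note is an elementary proof of the upper bound in the full generality of \cite{FM}. We do not seek the optimal constant.

\subsection{Model and results}
An environment $\xi=\{(x,E_x):x\in\hat\xi\}$ consists of a locally finite set $\hat\xi\subset\RR^d$ and of energy marks $E_x\in[-1,1]$. Translations act by $S_x\xi=\{(y-x,E_y):y\in\hat\xi\}$ and $S_x\hat\xi=\hat\xi-x$. For $K>0$ we put
$$
\Lambda_K(z):=z+[-K/2,K/2)^d\,,\qquad Y(z):=\#\bigl(\hat\xi\cap\Lambda_K(z)\bigr)\,,\qquad z\in K\ZZ^d\,.
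$$

Let $\hat\Pp$ be the law of a stationary simple point process with intensity $\rho\in(0,\infty)$. Its Palm distribution $\hat\Pp_0$ lives on the sets containing the origin and is defined by the Campbell identity (see \cite{DVJ}): for every $K>0$ and every measurable $F\geq0$,
\begin{equation}\label{campbell}
\EE_{\hat\Pp_0}(F)=\frac{1}{\rho K^d}\,\EE_{\hat\Pp}\Bigl(\,\sum_{x\in\hat\xi\cap\Lambda_K(0)}F(S_x\hat\xi)\Bigr)\,.
\end{equation}
The environment has law $\Pp_0$, the $\nu$--randomization of $\hat\Pp_0$. This means that $\hat\xi$ has law $\hat\Pp_0$ and that, conditionally on $\hat\xi$, the marks are independent with a common law $\nu$ on $[-1,1]$.

Mott variable--range random walk jumps between distinct points $x,y\in\hat\xi$ at rate
$$
c_{x,y}(\xi)=\exp\{-|x-y|-\beta u(E_x,E_y)\}\,,
$$
where $|\cdot|$ is the Euclidean norm and, for some constants $0<\kappa_1\leq\kappa_2$,
\begin{equation}\label{u}
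\kappa_1(|E_x|+|E_y|)\leq u(E_x,E_y)\leq\kappa_2(|E_x|+|E_y|)\,.
\end{equation}
By convention $c_{x,x}=0$. As in the main theorem of \cite{FM}, $D(\beta)$ denotes the symmetric matrix such that, for all $a\in\RR^d$,
\begin{equation}\label{var}
a\cdot D(\beta)a=\inf_{g\in L^\infty(\Pp_0)}\EE_{\Pp_0}\Bigl(\,\sum_{x\in\hat\xi}c_{0,x}(\xi)\bigl(a\cdot x-\nabla_xg(\xi)\bigr)^2\Bigr)\,,
\end{equation}
where $\nabla_xg(\xi):=g(S_x\xi)-g(\xi)$. Under ergodicity and some further assumptions, $D(\beta)$ is the diffusion matrix of the walk \cite{FSS}. Only the formula (\ref{var}) is used below.

We write $\hat\Pp^{(p)}$ for the law of the $p$--thinning of $\hat\Pp$, in which each point is kept independently with probability $p$, and $\hat\Pp_{\rho'}$ for the law of the Poisson point process with intensity $\rho'$.

\begin{theo}\label{main}
Let $d\geq2$ and assume the following.
\begin{itemize}
\item[(i)] There are $c_0>0$ and $\alpha>-1$ such that
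$$
\nu([-E,E])\leq c_0E^{\alpha+1}\,,\qquad\forall E\in(0,1]\,.
$$
\item[(ii)] There are $\rho',K>0$ and $p\in(0,1]$ such that the law of the field $\{Y(z):z\in K\ZZ^d\}$ under $\hat\Pp^{(p)}$ is stochastically dominated by its law under $\hat\Pp_{\rho'}$.
\end{itemize}
Then there are positive constants $c_1,C$, independent of $\beta$, such that for all large $\beta$
\begin{equation}\label{mott}
D(\beta)\leq c_1\,\beta^{-(\alpha+1)}\exp\Bigl\{-C\beta^{\frac{\alpha+1}{\alpha+1+d}}\Bigr\}\,\II\,,
\end{equation}
where $\II$ is the identity matrix.
\end{theo}

This contains \cite[Theorem 1]{FM}, where the prefactor is $c_1\beta^{c_2}$ with $c_2>0$, and where (i) includes the additional requirement $\nu([-E,E])>0$.

\subsection{Overview}
Every test function in (\ref{var}) yields an upper bound. In \cite{FM}, following \cite{PR}, one links nearby points of low energy and builds the test function from the cluster of the origin. Its gradient across a jump between two clusters is controlled by their sizes, so a moment of order $2+\varepsilon$ of the cluster size must be bounded uniformly in $\beta$. That bound is derived from the exponential decay of connectivities in the subcritical Poisson Boolean model \cite{MR}, and is carried over to the processes in (ii) by coarse graining and a monotonicity argument. The sharp upper bound of \cite{F} also rests on percolation results, proved separately for the associated resistor network.

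Here we prescribe in advance how large each term of (\ref{var}) may be. We charge a toll $w(x,y)$ for each jump, vanishing on short jumps between points of low energy. We then let $f$ be the supremum, over paths from the origin, of the displacement in direction $a$ minus the tolls paid. Whenever $f$ is finite, however large, it satisfies
$$
|a\cdot x+\nabla_xf|\leq w(0,x)\,.
$$
The right hand side depends on a single jump, so no clusters have to be estimated.

Section \ref{sec_paths} contains the one probabilistic estimate that we need, a first moment bound for a sum over self--avoiding paths. The test function is introduced in Section \ref{sec_test}, and Theorem \ref{main} is proved in Section \ref{sec_proof}. In Section \ref{sec_ex} we note that the proof applies directly to diluted crystals and other examples.

The ingredients are classical. Bounding a conductance by assigning lengths to the edges is the method of extremal length \cite{D}. The supremum defining $f$ is McShane's Lipschitz envelope \cite{McS}, taken in a first--passage distance. Stationary gradients obeying constraints of the above type appear in the variational formulas for first-- and last--passage percolation \cite{K}, \cite{GRS}. Exponential sums over self--avoiding paths have been used in first--passage percolation since \cite{H}, and paths in point processes are counted through moment measures in \cite{BY}. The contribution of this note is to combine these ideas into a proof of (\ref{mott}).

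\section{Paths in simple point processes}\label{sec_paths}

Given $z_1,\dots,z_n\in K\ZZ^d$, not necessarily distinct, let $N(z_1,\dots,z_n)$ be the number of $n$--tuples $(x_1,\dots,x_n)$ of distinct points of $\hat\xi$ with $x_i\in\Lambda_K(z_i)$ for every $i$. Condition (ii) enters only through the next lemma.

\begin{lemma}\label{lem_mom}
If (ii) holds then, with $m:=\rho'K^d/p$,
\begin{equation}\label{mom}
\EE_{\hat\Pp}\bigl(N(z_1,\dots,z_n)\bigr)\leq m^n\,,\qquad\forall n\geq1\,,\ \forall z_1,\dots,z_n\in K\ZZ^d\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $k_z$ be the number of indices $i$ with $z_i=z$. Then
$$
N=N(z_1,\dots,z_n)=\prod_{z\,:\,k_z\geq1}Y(z)\bigl(Y(z)-1\bigr)\cdots\bigl(Y(z)-k_z+1\bigr)\,,
$$
which is a nonnegative and nondecreasing function of the nonnegative integers $Y(z)$. An $n$--tuple of distinct points survives the thinning with probability $p^n$. Hence, by (ii),
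$$
p^n\,\EE_{\hat\Pp}(N)=\EE_{\hat\Pp^{(p)}}(N)\leq\EE_{\hat\Pp_{\rho'}}(N)=(\rho'K^d)^n\,.
$$
The last equality holds because under $\hat\Pp_{\rho'}$ the $Y(z)$ are independent Poisson variables, with $k$--th factorial moment $(\rho'K^d)^k$.
\end{proof}

For $x,y\in\hat\xi$ define
$$
r(x,y):=|x-y|+\kappa_1\beta\,(|E_x|+|E_y|)\,,
$$
so that $c_{x,y}\leq e^{-r(x,y)}$ by (\ref{u}). A \emph{path} from $x$ is a finite sequence $(x_0,\dots,x_n)$ in $\hat\xi$ with $n\geq0$ and $x_0=x$. It is \emph{self--avoiding} if its points are distinct. We denote by $\Ss_n$ the set of self--avoiding paths from the origin with $n$ steps, and we set
$$
Z_n(t):=\sum_{(x_0,\dots,x_n)\in\Ss_n}\ \prod_{i=1}^ne^{-r(x_{i-1},x_i)/t}\,.
$$
The following bound is a rigorous form of the count of hops that led to (\ref{ell}).

\begin{lemma}\label{lem_paths}
Assume (i) and (\ref{mom}). There are constants $A,B>0$ such that, for all $\beta>0$, $t\geq1$ and $n\geq1$,
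\begin{equation}\label{paths}
\EE_{\Pp_0}\bigl(Z_n(t)\bigr)\leq B\,\bigl(A\,t^d\,(t/\beta)^{\alpha+1}\bigr)^n\,.
\end{equation}
\end{lemma}

\begin{proof}
$\bullet$ \emph{Average over the marks.} Taking $E=1$ in (i) gives $c_0\geq1$, so the inequality in (i) holds for all $E>0$. With $s:=\kappa_1\beta/t$, Fubini's theorem gives
\begin{equation}\label{q}
q:=\int e^{-s|E|}\,\nu(dE)=\int_0^\infty e^{-v}\,\nu\bigl([-v/s,v/s]\bigr)\,dv\leq c_0\,\Gamma(\alpha+2)\Bigl(\frac{t}{\kappa_1\beta}\Bigr)^{\alpha+1}.
\end{equation}
We have $r(x_{i-1},x_i)\geq|x_i-x_{i-1}|+\kappa_1\beta|E_{x_i}|$, and the marks along a self--avoiding path are independent given $\hat\xi$. Integrating them out and then applying (\ref{campbell}), we get
\begin{equation}\label{afterq}
\EE_{\Pp_0}\bigl(Z_n(t)\bigr)\leq\frac{q^n}{\rho K^d}\,\EE_{\hat\Pp}\Bigl(\,\sum_{(x_0,\dots,x_n)}\ \prod_{i=1}^ne^{-|x_i-x_{i-1}|/t}\Bigr)\,,
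\end{equation}
where the sum now runs over the tuples of distinct points of $\hat\xi$ with $x_0\in\Lambda_K(0)$.

\smallskip

\noindent$\bullet$ \emph{Average over the positions.} Group these tuples according to the sites $z_0=0,z_1,\dots,z_n$ of $K\ZZ^d$ such that $x_i\in\Lambda_K(z_i)$. Since $|x_i-x_{i-1}|\geq|z_i-z_{i-1}|-K\sqrt d$ and $t\geq1$, it follows from (\ref{mom}) that the expectation on the right of (\ref{afterq}) is at most
$$
m^{n+1}\sum_{z_1,\dots,z_n\in K\ZZ^d}\ \prod_{i=1}^ne^{K\sqrt d-|z_i-z_{i-1}|/t}
=m\Bigl(m\,e^{K\sqrt d}\sum_{z\in K\ZZ^d}e^{-|z|/t}\Bigr)^n\,.
$$
Finally, using $|z|\geq\|z\|_1/\sqrt d$ and $\sum_{j\geq1}e^{-bj}\leq1/b$ for $b>0$,
$$
\sum_{z\in K\ZZ^d}e^{-|z|/t}\leq\bigl(1+2t\sqrt d/K\bigr)^d\leq\bigl(1+2\sqrt d/K\bigr)^d\,t^d\,.
$$
Together with (\ref{q}) and (\ref{afterq}), this proves (\ref{paths}) with
\[
A=c_0\,\Gamma(\alpha+2)\,\kappa_1^{-(\alpha+1)}\,m\,e^{K\sqrt d}\bigl(1+2\sqrt d/K\bigr)^d\,,\qquad B=\frac{m}{\rho K^d}\,.\qedhere
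\]
\end{proof}

\section{Upper bounds via first--passage test functions}\label{sec_test}

By a \emph{toll} we mean a family of numbers $w(x,y)=w_\xi(x,y)\in[0,\infty)$, $x,y\in\hat\xi$, which is measurable in $\xi$, symmetric in $x,y$, and covariant: $w_{S_z\xi}(x-z,y-z)=w_\xi(x,y)$. Given a toll and a unit vector $a\in\RR^d$, define
\begin{equation}\label{h}
h_\xi(x):=\sup\Bigl\{a\cdot x_n-\sum_{i=1}^nw(x_{i-1},x_i)\Bigr\}\,,\qquad f(\xi):=h_\xi(0)\,,
\end{equation}
where $x\in\hat\xi$ and the supremum is over all $n\geq0$ and all paths $(x_0,\dots,x_n)$ from $x$. The function $f$ is measurable, being a countable supremum. The path with no steps shows that $f$ takes values in $[0,\infty]$.

\begin{prop}\label{prop_test}
Suppose that
\begin{itemize}
\item[(A1)] $\EE_{\Pp_0}\bigl(\sum_{x\in\hat\xi}c_{0,x}\,|x|^2\bigr)<\infty$;
\item[(A2)] $f<\infty$ $\Pp_0$--a.s.
\end{itemize}
Then
\begin{equation}\label{tollbound}
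a\cdot D(\beta)a\leq\EE_{\Pp_0}\Bigl(\,\sum_{x\in\hat\xi}c_{0,x}\,w(0,x)^2\Bigr)\,.
\end{equation}
\end{prop}

\begin{proof}
Fix $\xi$ with $f(\xi)<\infty$, and let $x\in\hat\xi$. Placing the step $0\to x$ in front of a path from $x$ shows that $h_\xi(0)\geq h_\xi(x)-w(0,x)$. In particular $h_\xi(x)$ is finite. The same inequality holds with $0$ and $x$ exchanged. By covariance $f(S_x\xi)=h_\xi(x)-a\cdot x$, and therefore
\begin{equation}\label{lip}
|a\cdot x+\nabla_xf(\xi)|=|h_\xi(x)-h_\xi(0)|\leq w(0,x)\,.
\end{equation}

Since (\ref{var}) requires bounded functions, we take $g=-f_M$ there, where $f_M:=\min\{f,M\}$. As $M\uparrow\infty$, $\nabla_xf_M(\xi)$ converges to $\nabla_xf(\xi)$. Moreover $|\nabla_xf_M|\leq|\nabla_xf|\leq|x|+w(0,x)$ by (\ref{lip}), so that
$$
(a\cdot x+\nabla_xf_M)^2\leq8|x|^2+2\,w(0,x)^2\,.
$$
We may assume that the right hand side of (\ref{tollbound}) is finite. Then, by (A1) and dominated convergence,
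$$
a\cdot D(\beta)a\leq\EE_{\Pp_0}\Bigl(\,\sum_{x\in\hat\xi}c_{0,x}\,(a\cdot x+\nabla_xf)^2\Bigr)\,,
$$
and (\ref{tollbound}) follows from (\ref{lip}).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_proof}

By Lemmas \ref{lem_mom} and \ref{lem_paths}, the bound (\ref{paths}) holds. Define $L>0$ by
\begin{equation}\label{L}
e^2A\,L^d\,(L/\beta)^{\alpha+1}=1/2\,,
\end{equation}
that is, $L=\delta\,\ell(\beta)$ with $\delta:=(2e^2A)^{-1/(\alpha+1+d)}$. Let $\beta$ be so large that $L\geq1$. We fix a unit vector $a$ and apply Proposition \ref{prop_test} with the toll
$$
w(x,y):=2\max\{r(x,y)-L,\,0\}\,.
$$

\smallskip

\noindent$\bullet$ \emph{Finiteness of $f$.} Erasing a loop from a path leaves its endpoints unchanged and does not increase the total toll. Hence the supremum in (\ref{h}) can be restricted to self--avoiding paths. Each step $x\to y$ contributes
$$
a\cdot(y-x)-w(x,y)\leq r(x,y)-2\bigl(r(x,y)-L\bigr)=2L-r(x,y)\,.
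$$
We add these inequalities along the path, divide by $L$, exponentiate, and bound the supremum by the sum. This gives
$$
e^{f/L}\leq1+\sum_{n\geq1}e^{2n}Z_n(L)\,.
$$
By (\ref{paths}) and (\ref{L}), the right hand side has expectation at most $1+B\sum_{n\geq1}2^{-n}<\infty$. Thus (A2) holds.

\smallskip

\noindent$\bullet$ \emph{Conclusion.} Write $r=r(0,x)$ for $x\in\hat\xi\setminus\{0\}$. Since $c_{0,x}\leq e^{-r}$, $|x|\leq r$, and $v^2\leq8e^{v/2}$ for $v\geq0$, we have
$$
c_{0,x}\,|x|^2\leq8\,e^{-r/2}\,,\qquad
c_{0,x}\,w(0,x)^2\leq32\,e^{-r}e^{(r-L)/2}=32\,e^{-L/2}e^{-r/2}\,.
$$
The sum of $e^{-r/2}$ over $x\in\hat\xi\setminus\{0\}$ is $Z_1(2)$, which is integrable by (\ref{paths}). The first inequality therefore gives (A1). The second, combined with Proposition \ref{prop_test} and (\ref{paths}), gives
$$
a\cdot D(\beta)a\leq32\,e^{-L/2}\,\EE_{\Pp_0}\bigl(Z_1(2)\bigr)\leq2^{\alpha+d+6}AB\,\beta^{-(\alpha+1)}\,e^{-\delta\ell(\beta)/2}\,.
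$$
As $a$ is an arbitrary unit vector, (\ref{mott}) holds with $c_1=2^{\alpha+d+6}AB$ and $C=\delta/2$. \qed

\section{Point processes with bounded factorial moments}\label{sec_ex}

The proof shows that Theorem \ref{main} remains true if (ii) is replaced by the requirement that (\ref{mom}) holds for some $K,m>0$. In examples this is often immediate.

Suppose first that almost surely each cube $\Lambda_K(z)$, $z\in K\ZZ^d$, contains at most $m$ points. Then $N(z_1,\dots,z_n)\leq m^n$, and (\ref{mom}) follows. This covers the crystals and diluted crystals of \cite[Section 6]{FM}, with no need for a stochastic domination argument.

Suppose next that $\hat\Pp$ has $n$--point correlation functions bounded by $\lambda^n$ for every $n$. Integrating over $\Lambda_K(z_1)\times\dots\times\Lambda_K(z_n)$ gives (\ref{mom}) with $m=\lambda K^d$. This covers the stationary weakly sub--Poisson processes of \cite{BY}.

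\end{document}
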